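\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\BB}{\mathbb B}
\newcommand{\CP}{C_{\mathsf P}}
\newcommand{\eps}{\varepsilon}

\title{Penalized Langevin dynamics for log-concave targets:\\
the worst-case error for every penalty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how well penalized Langevin dynamics (PLD) approximates a
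log-concave distribution on $\RR^p$. For every convex potential and every
nonnegative penalty factor, the Wasserstein-2 error is bounded by a constant
times the solution of a scalar differential equation. The equation involves
only the penalty, the second moment, the Poincar\'e constant and the modulus of
strong convexity. A single one-dimensional target gives a lower bound of the
same form for all penalties and all times. The equation has two numerical
coefficients $a$ and $b$. We show that the upper bound holds if $a\le1$ and
$a+b<2$, and fails if $a>1$ or $a+b>2$. For the penalty recommended by
Karagulyan and Dalalyan, the rate improves from $(\log t)/\sqrt t$ to $1/t$,
which is exact.
\end{abstract}

\section{Introduction}

Langevin diffusions underlie many of the methods used in statistics and machine
learning to sample from a density known through its potential. We consider
targets
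\[
  \pi(x)\propto\exp(-f(x)),\qquad x\in\RR^p,
\]
where $f:\RR^p\to\RR$ is $m$-strongly convex for some $m\ge0$, meaning that
$f-m|\cdot|^2/2$ is convex. If $m>0$, the Langevin diffusion contracts the
Wasserstein distance at rate $m$. To recover some contraction when $m=0$,
\citet{KD} introduced the penalized Langevin dynamics
\begin{equation}\label{PLD}\tag{\textsf{PLD}}
  dL_t=-\big(\nabla f(L_t)+\alpha(t)L_t\big)\,dt+\sqrt2\,dB_t,\qquad L_0=0,
\end{equation}
where $B$ is a standard Brownian motion and $\alpha\ge0$ is the penalty factor.
Let $\nu_t$ be the law of $L_t$, let $\mu_2(\pi)=\int|x|^2d\pi$, and put
$\beta(t)=\int_0^t(m+\alpha(s))\,ds$. Their main theorem assumes that $f$ is
twice differentiable with a Lipschitz gradient, that $\alpha$ is differentiable
and non-increasing, and that $m+\alpha>0$. It states that\footnote{This is the
form reached at the end of their proof. The displayed statement of their
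theorem has a misprinted sign in one exponent.}
\begin{equation}\label{old}
  W_2(\nu_t,\pi)\le\sqrt{\mu_2(\pi)}\,e^{-\beta(t)}
  +11\mu_2(\pi)\bigg\{\int_0^t
  \frac{|\alpha'(s)|\,e^{\beta(s)-\beta(t)}}{\sqrt{m+\alpha(s)}}\,ds
  +\frac{\alpha(t)}{\sqrt{m+\alpha(t)}}\bigg\}.
\end{equation}
For $m=0$, the choice $\alpha(t)=1/(A+2t)$ gives a bound of order
$\mu_2(\pi)(\log t)/\sqrt t$. They also show that no choice of $\alpha$ makes
the right-hand side of \eqref{old} decay faster than $1/\sqrt t$.

We show that this barrier belongs to the bound and not to the process, and we
identify the true worst-case error. It depends on the second moment and on the
Poincar\'e constant $\CP(\pi)$, the smallest number such that
$\operatorname{Var}_\pi(g)\le\CP(\pi)\int|\nabla g|^2d\pi$ for all locally
Lipschitz $g$. Using the latter costs no generality. Indeed, there is a
universal constant $C_0\ge1$ such that every log-concave $\pi$ satisfies
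\begin{equation}\label{KLSweak}
  \CP(\pi)\le C_0^2\,\mu_2(\pi)
\end{equation}
\citep{KLS,Bobkov}. Moreover, by the recently proved
Kannan--Lov\'asz--Simonovits conjecture \citep[Theorem 1.1]{BKL}, $\CP(\pi)$ is
within a universal factor of $\|\operatorname{Cov}(\pi)\|_{\rm op}$. Our proofs
use only \eqref{KLSweak}.

Our main result bounds $W_2(\nu_t,\pi)$ by the solution of a scalar
differential equation. It requires no smoothness of $f$, and no smoothness or
monotonicity of $\alpha$. It implies \eqref{old} up to a numerical factor, and
it is matched by a lower bound for every $\alpha$ and every $t$.

Section~\ref{sec:upper} states the upper bound and specializes it to particular
penalties. Section~\ref{sec:lower} states the lower bounds.
Section~\ref{sec:prior} discusses earlier work, and Section~\ref{sec:concl}
concludes. The main theorem is proved in Section~\ref{sec:proof}, apart from
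some lemmas. These and the remaining statements are proved in the appendices.

We end the introduction with notation. The Euclidean norm is $|\cdot|$, the norm
of $L^r(\pi)$ is $\|\cdot\|_r$, and $\nu(g)=\int g\,d\nu$. The distance
$W_2(\nu,\nu')$ is the infimum of $\EE[|X-X'|^2]^{1/2}$ over couplings of $\nu$
and $\nu'$. For $m\ge0$ and $\sigma,R>0$, we write $\cF(m,\sigma,R)$ for the set
of $m$-strongly convex potentials, in any dimension, such that $e^{-f}$ is
integrable and
\[
  \CP(\pi)\le\sigma^2,\qquad \mu_2(\pi)\le R^2 .
\]
If $f$ is not differentiable, $\nabla f(L_t)$ in \eqref{PLD} stands for a
subgradient. The equation is then, path by path, a monotone differential
inclusion with a unique solution. The letter $C$ denotes constants that may
change from line to line and never depend on $p,f,m,\sigma,R,\alpha$ or $t$.

\section{The error of penalized Langevin dynamics}\label{sec:upper}

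Throughout, $\alpha:[0,\infty)\to[0,\infty)$ is locally integrable. Given
$a,b>0$, let $w=w_{a,b}$ solve
\begin{equation}\label{ODE}
  \dot w=\alpha(t)(R-w)-\psi(w),\qquad w(0)=R,\qquad\text{where}\quad
  \psi(w)=\min\Big\{\frac{aw}{\sigma^2},\ mw+\frac b\sigma\Big\}.
\end{equation}
This is the distance to the minimizer along a one-dimensional penalized gradient
flow, for a Huber-type function whose minimizer is at distance $R$ from the
origin. The comparison principle for scalar equations gives $0<w\le R$. It also
shows that $w$ is non-decreasing in $\alpha$ and $\sigma$, and non-increasing in
$a$ and $b$.

\begin{theorem}\label{th:main}
Let $a>0$ and $0<b<2$. For every $f\in\cF(m,\sigma,R)$, every locally integrable
$\alpha\ge0$ and every $t\ge0$,
\begin{equation}\label{additive}
  W_2(\nu_t,\pi)\le w_{a,b}(t)+C_b\,\sigma .
\end{equation}
If in addition $a\le1$ and $a+b<2$, then
\begin{equation}\label{main}
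  W_2(\nu_t,\pi)\le C_{a,b}\,w_{a,b}(t).
\end{equation}
The constants depend only on their subscripts.
\end{theorem}

The proof is in Section~\ref{sec:proof}. The two branches of $\psi$ describe two
regimes. Far from the target, the error decreases at a speed of at least
$b/\sigma$, against a pull $\alpha(R-w)$ exerted by the penalty. Near the
target, the error behaves as it does for a Gaussian distribution of variance
$\sigma^2$, and the bias is linear in $\alpha$. In \eqref{old} with $m=0$, the
bias is proportional to $\sqrt\alpha$. We check in Appendix~\ref{app:prop} that,
for $\sigma^2=\CP(\pi)$ and $R^2=\mu_2(\pi)$, the function $w_{1,1/2}$ never
exceeds a universal multiple of the right-hand side of \eqref{old}.

For non-increasing penalties the bound can be made explicit. Define the
effective time
\[
  \tau(t)=\int_0^t\exp\Big(-\int_s^t\alpha(u)\,du\Big)\,ds\le t .
\]

\begin{proposition}\label{prop:explicit}
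Let $f\in\cF(0,\sigma,R)$ and let $\alpha$ be non-increasing.
\begin{enumerate}
\item[(i)] For all $b\in(0,2)$ and $t\ge0$, we have
$W_2(\nu_t,\pi)\le\big(R-b\,\tau(t)/\sigma\big)_++C_b\,\sigma$.
\item[(ii)] If $\tau(T)\ge2R\sigma$, then for all $t\ge T$,
\[
  W_2(\nu_t,\pi)\le C\Big\{\sigma e^{-(t-T)/\sigma^2}
  +R\int_T^t\alpha(s)\,e^{-(t-s)/\sigma^2}ds\Big\}.
\]
\item[(iii)] If $\alpha(t)=1/(A+2t)$ with $A>0$, then for all $t\ge6R\sigma$,
\[
  W_2(\nu_t,\pi)\le C\Big\{\sigma e^{-t/(2\sigma^2)}+\frac{R\sigma^2}{A+t}\Big\}.
\]
\end{enumerate}
\end{proposition}

To illustrate (iii), suppose that $\|\operatorname{Cov}(\pi)\|_{\rm op}\le1$ and
$\mu_2(\pi)=p$, so that $\sigma$ can be taken to be a universal constant.
Inequality \eqref{old} guarantees the accuracy $\eps\sqrt p$ after a time of
order $p/\eps^2$, up to logarithms. The same process in fact reaches this
accuracy in time $O(\sqrt p+1/\eps)$.

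\section{The counterpart from below: matching lower bounds}\label{sec:lower}

Let $\cE_\alpha(t)$ be the supremum of $W_2(\nu_t,\pi)$ over
$f\in\cF(m,\sigma,R)$. In the first claim below we assume $m\sigma^2\le1$ and
$R\ge2\sigma$. The first condition is harmless because $\CP(\pi)\le1/m$. By
\eqref{KLSweak}, the second one only affects $\sigma$ by a universal factor.

\begin{theorem}\label{th:lower}
\begin{enumerate}
\item[(i)] Let $m\sigma^2\le1$ and $R\ge2\sigma$. There is a smooth potential
$f\in\cF(m,\sigma,R)$ on $\RR$, with $f''\le2/\sigma^2$, such that for every
locally integrable $\alpha\ge0$ and every $t\ge0$,
\[
  W_2(\nu_t,\pi)\ge\max\Big\{\frac12\,w_{2,4}(t),\
  w_{2,2}(t)-\frac{\sigma^2}{R}\Big\}.
\]
\item[(ii)] If $a>1$ or $a+b>2$, then \eqref{main} is false for every finite
$C_{a,b}$. This is so even for $p=1$, $m=0$, $\alpha\equiv0$ and smooth $f$ with
a Lipschitz gradient.
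\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:lower}. Write $w(t;\sigma)$ for
$w_{1,1/2}(t)$, to show its dependence on $\sigma$. Since
$w(t;\sigma/8)\le w_{2,4}(t)$, the two theorems give, under the assumptions of
(i),
\begin{equation}\label{sandwich}
  \tfrac12\,w(t;\sigma/8)\le\cE_\alpha(t)\le C\,w(t;\sigma)
  \qquad\text{for all $\alpha$ and all $t$.}
\end{equation}
Both sides are non-decreasing in $\alpha$. Thus, up to the constants in
\eqref{sandwich}, no penalty has a smaller worst-case error than
$\alpha\equiv0$.

Now let $m=0$ and let $\alpha$ be non-increasing. Freezing $\alpha$ at its value
$\alpha(t)$ on $[0,t]$ and using $\psi(w)\le2w/\sigma^2$, we get
\[
  \cE_\alpha(t)\ge\frac R2\cdot\frac{\sigma^2\alpha(t)}{2+\sigma^2\alpha(t)} .
\]
Hence the term $R\sigma^2/(A+t)$ in Proposition~\ref{prop:explicit} has the
exact order. Next, $R-2\tau/\sigma$ is a subsolution of \eqref{ODE} for $a=b=2$.
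Together with Proposition~\ref{prop:explicit}(i), this identifies the initial
phase with its sharp constant:
\[
  \frac{\cE_\alpha(t)}R=\Big(1-\frac{2\tau(t)}{R\sigma}\Big)_++o(1)
  \qquad\text{as }R/\sigma\to\infty,
\]
uniformly in $t$ and in non-increasing $\alpha$.

\section{Prior work and outlook}\label{sec:prior}

The closest result is \eqref{old}, and we know of no later improvement of it for
general penalties. Constant penalties are used in the analysis of discretized
samplers by \citet{DKR} and \citet{Egea}. Time-inhomogeneous Langevin diffusions
along other paths of distributions are studied by \citet{Chehab} and
\citet{HZ}. Their guarantees rest on log-Sobolev constants along the path, which
for a weakly log-concave target may diverge as the penalty vanishes. The
measures proportional to $e^{-\gamma|x|^2/2}\pi(x)$ also appear in Gaussian
cooling. Their covariance can be much larger than that of $\pi$; see \citet{KV}
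and the references there. Our argument makes no use of these intermediate
measures.

The case $\alpha\equiv0$ is largely covered by known tools. The Harnack
inequality of \citet{Wang} gives $1+\chi^2(\nu_s\|\pi)\le e^{R^2/(2s)}$. Combined
with the exponential decay of $\chi^2$ and the inequality
$W_2^2\le2\sigma^2\chi^2$ \citep{Liu,Chewi}, it yields
$W_2(\nu_t,\pi)\le\sqrt2\,\sigma e^{R/\sigma-t/\sigma^2}$ for $t\ge R\sigma/2$.
This corresponds to $a=b=1$, and we claim no novelty for it. The width of the
mixing window in the unpenalized case is studied by \citet{Salez} and
\citet{PS}. The difficulty in Theorem~\ref{th:main} lies in the penalty, which
is an unbounded perturbation of the drift and may be large or irregular in time.

Several ideas in the proof come from earlier work. Proposition~\ref{prop:shift}
is a dual form of a bound on the shifted R\'enyi divergence of \citet{FMTT},
which was brought to sampling by \citet{AT} and \citet{AC}. That a Poincar\'e
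inequality makes large R\'enyi divergences decrease at a constant speed is due
to \citet{VW}. Lemma~\ref{lem:PL} is obtained by differentiating the
Pr\'ekopa--Leindler inequality, following the method of \citet{BL}.
Transport inequalities such as Lemma~\ref{lem:transport} are due to
\citet{Ding}, and we include a short proof by the method of \citet{OV}.

We do not decide whether \eqref{main} holds for all penalties on the boundary
segment $a+b=2$, $a\le1$. We have not tried to obtain good numerical values for
$C_b$ and $C_{a,b}$. It would also be useful to have analogous two-sided bounds
for discretizations of \eqref{PLD}.

\section{Conclusion}\label{sec:concl}

Up to universal constants, the worst-case Wasserstein error of penalized
Langevin dynamics over log-concave targets is the solution of the scalar
equation \eqref{ODE}, whatever the penalty. When $m=0$, the penalty is
non-increasing and $R/\sigma$ is large, the process needs the effective time
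$R\sigma/2$ to reach the target. After an effective time $2R\sigma$, the error
relaxes at rate $1/\sigma^2$ towards a bias of order $R\sigma^2\alpha$.

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

The plan is to show that $\nu_t$ can be turned into a measure with a bounded
R\'enyi divergence from $\pi$ by moving each point a distance of at most
$w(t)+\sigma$. This gives \eqref{additive}. It also provides the a priori
estimate needed to prove \eqref{main} by Duhamel's formula. We begin with five
lemmas, proved in Appendix~\ref{app:lemmas}.

\begin{lemma}\label{lem:reduce}
It suffices to prove Theorem~\ref{th:main} when $\sigma=1\le C_0R$, the factor
$\alpha$ is a step function, and $f$ is smooth with bounded derivatives of every
order $k\ge2$.
\end{lemma}

These assumptions are in force in the rest of the section. Let
$\cL=\Delta-\nabla f\cdot\nabla$, and let $(P_s)$ be the unpenalized Langevin
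semigroup that it generates. Let $\cC$ be the set of smooth functions that are
bounded together with all their derivatives. The operators $P_s$ and the
transition operators of \eqref{PLD} preserve $\cC$ and satisfy the Kolmogorov
equations on it.

\begin{lemma}\label{lem:PL}
Let $\BB=\{|x|\le\rho\}$ with $\rho>0$. If $u\ge0$ is bounded and Lipschitz with
$\pi(u)=1$, then
\[
  \int\big(x\cdot\nabla u+\rho|\nabla u|\big)\,d\pi\ge\pi(u\log u)+\log\pi(\BB).
\]
\end{lemma}

\begin{lemma}\label{lem:transport}
If $1<q\le2$ and $h$ is a probability density with respect to $\pi$, then
$W_2^2(h\pi,\pi)\le C_q\big(\pi(h^q)-1\big)$.
\end{lemma}

\begin{lemma}\label{lem:semigroup}
Let $g\in\cC$ and $s>0$.
\begin{enumerate}
\item[(i)] Suppose that $r=2$ and $0<a\le1$, or that $r>2$ and $0<a<2/r$. Put
$q=r/(r-1)$. If $\pi(g)=0$, then $\|P_sg\|_r\le C_{a,r}\,e^{-2as/q}\|g\|_r$.
\item[(ii)] For every $\kappa>1$, we have
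$|\nabla P_sg|\le C_\kappa\,s^{-1/2}\big(P_s|g|^\kappa\big)^{1/\kappa}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:coupling}
For $k\ge1$ and $0\le\ell\le t$,
\[
  \EE[|L_t|^k]^{1/k}\le C_kR,\qquad
  W_2(\nu_t,\nu_{t-\ell}P_\ell)\le2R\int_{t-\ell}^t\alpha(u)\,du .
\]
\end{lemma}

\subsection{A shifted R\'enyi bound}

Fix $q>1$ with $qb<2$, and set $r=q/(q-1)$ and
$Z=\max\{2,(1-q^2b^2/4)^{-1}\}$. For bounded continuous $g$ and $\delta\ge0$,
define
\[
  \cH=\{h\ge0:\ \pi(h)=1,\ \|h\|_q\le Z\},\qquad
  N(g)=\sup_{h\in\cH}\pi(gh),\qquad
  g^{[\delta]}(x)=\max_{|\zeta|\le1}g(x+\delta\zeta).
\]

\begin{proposition}\label{prop:shift}
Put $\rho=R+1$. Let $\delta:[0,t]\to[0,\infty)$ be Lipschitz, with
$\delta(0)\ge\rho$ and
\begin{equation}\label{shiftODE}
  \dot\delta\ge\alpha(\rho-\delta)-m\delta-b\qquad\text{almost everywhere.}
\end{equation}
Then $\nu_t(g)\le N\big(g^{[\delta(t)]}\big)$ for every bounded Lipschitz
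function $g$.
\end{proposition}

\begin{proof}
Both sides are continuous under uniform convergence, and adding a positive
constant to $\delta$ preserves \eqref{shiftODE}. We may therefore assume that
$g\in\cC$ and $\delta>0$. For $s\in[0,t]$, set
\[
  g_s(x)=\EE[g(L_t)\mid L_s=x],\qquad G_s=g_s^{[\delta(s)]},\qquad
  \Lambda(s)=N(G_s).
\]
Here $g_s$ is defined by starting the equation from $x$ at time $s$, so that
$\partial_sg_s=-\cL g_s+\alpha(s)\,x\cdot\nabla g_s$.

Let $\BB=\{|x|\le\rho\}$. Under $\pi$, the variable $|x|$ has mean at most $R$
and variance at most $1$, so Cantelli's inequality gives $\pi(\BB)\ge1/2$. Hence
$\mathbf 1_\BB/\pi(\BB)\in\cH$. Since $G_0\ge g_0(0)$ on $\BB$, we get
$\Lambda(0)\ge g_0(0)=\nu_t(g)$. It remains to show that $\Lambda$ is
non-decreasing.

Each $G_s$ is bounded, Lipschitz and semiconvex. Moreover,
$|G_s(x)-G_{s'}(x)|\le K(1+|x|)|s-s'|$ for some $K<\infty$, so $\Lambda$ is
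Lipschitz. By the theorems of Rademacher and Alexandrov, almost every $s$ has
the following properties. The functions $\delta$ and $\Lambda$ are
differentiable at $s$, and $\alpha$ is constant near $s$. For almost every $x$,
the map $(s',x')\mapsto G_{s'}(x')$ is differentiable at $(s,x)$, and $G_s$ has
a second-order expansion at $x$. We fix such an $s$ and prove that
$\Lambda'(s)\ge0$. Below, $\Delta G_s$ and $\cL G_s$ are understood pointwise.

\emph{Step 1: a differential inequality for $G_s$.} Take $x$ as above, let
$\zeta$ attain the maximum defining $G_s(x)$, and put $y=x+\delta(s)\zeta$. The
function $(s',x')\mapsto G_{s'}(x')-g_{s'}(x'+\delta(s')\zeta)$ is nonnegative
and vanishes at $(s,x)$. Therefore, with $\xi=\nabla g_s(y)$,
\[
  \nabla G_s(x)=\xi,\qquad \Delta G_s(x)\ge\Delta g_s(y),\qquad
  \partial_sG_s(x)=\partial_sg_s(y)+\dot\delta\,\zeta\cdot\xi .
\]
By the optimality of $\zeta$, either $\xi=0$ or $\zeta=\xi/|\xi|$. In both cases,
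\[
  \zeta\cdot\xi=|\xi|,\qquad (y-x)\cdot\xi=\delta|\xi|,\qquad
  \big(\nabla f(y)-\nabla f(x)\big)\cdot\xi\ge m\delta|\xi| .
\]
The equation for $g_s$ thus gives
$\partial_sG_s\ge-\cL G_s+\alpha\,x\cdot\xi+(\dot\delta+(m+\alpha)\delta)|\xi|$.
By \eqref{shiftODE},
\begin{equation}\label{pointwise}
  \partial_sG_s\ge-\cL G_s+\alpha\big(x\cdot\nabla G_s+\rho|\nabla G_s|\big)
  -b|\nabla G_s|\qquad\text{for almost every }x .
\end{equation}

\emph{Step 2: the extremal density.} Suppose first that $\Lambda(s)=\sup G_s$.
For $s'<s$ we then have $\Lambda(s')\le\sup g_{s'}\le\sup g_s=\Lambda(s)$, so
$\Lambda'(s)\ge0$.

Suppose now that $\Lambda(s)<\sup G_s$. For $c<\sup G_s$, let $h_c$ be the
probability density, with respect to $\pi$, proportional to $(G_s-c)_+^{r-1}$.
Since $\pi(G_sh_c)\ge c$, we have $\|h_c\|_q>Z$ when $c>\Lambda(s)$. The map
$c\mapsto\|h_c\|_q$ is continuous and tends to $1$ as $c\to-\infty$. We can
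therefore choose $c$ with $\|h_c\|_q=Z$. Put $\lambda=\|(G_s-c)_+\|_r$ and
$F=(G_s-c)_+/\lambda$. Then
\begin{equation}\label{normal}
  h_c=ZF^{r-1},\qquad \pi(F^r)=1,\qquad \pi(F^{r-1})=1/Z .
\end{equation}
For every $h\in\cH$, H\"older's inequality gives
$\pi(G_sh)\le c+Z\lambda=\pi(G_sh_c)$. Thus $\Lambda(s')\ge\pi(G_{s'}h_c)$ for
all $s'$, with equality at $s'=s$. By dominated convergence,
$\Lambda'(s)=\pi(h_c\,\partial_sG_s)$.

\emph{Step 3: the sign of $\Lambda'$.} Put $u=F^r$ and
$J^2=r^2\int_{\{F>0\}}F^{r-2}|\nabla F|^2d\pi$. The distributional Laplacian of
a semiconvex function dominates its pointwise Laplacian. Hence
$-\pi(\chi\,\cL G_s)\ge\pi(\nabla\chi\cdot\nabla G_s)$ for bounded Lipschitz
$\chi\ge0$. Taking $\chi=(F+\eps)^{r-1}-\eps^{r-1}$ and letting $\eps\to0$, we
obtain $J<\infty$ and $-\pi(F^{r-1}\cL G_s)\ge\lambda J^2/(qr)$. Also,
$F^{r-1}\nabla G_s=\lambda\nabla u/r$, and $\pi(|\nabla u|)\le J$ by the
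Cauchy--Schwarz inequality. Integrating \eqref{pointwise} against $h_c\pi$ gives
\begin{equation}\label{Lambda}
  \frac r{\lambda Z}\,\Lambda'(s)\ge J\Big(\frac Jq-b\Big)
  +\alpha(s)\int\big(x\cdot\nabla u+\rho|\nabla u|\big)\,d\pi .
\end{equation}
By \eqref{normal} and H\"older's inequality, $\pi(F^{r/2})$ is at most
$Z^{-q/2}$ if $r\ge2$, and at most $Z^{-r/2}$ if $r<2$. In both cases
$\pi(F^{r/2})^2\le1/Z$. The Poincar\'e inequality applied to $F^{r/2}$ then
yields $J^2\ge4(1-1/Z)\ge q^2b^2$. So the first term in \eqref{Lambda} is
nonnegative. Next, by Jensen's inequality for the probability measure $u\pi$,
\[
  1/Z=\pi(u^{1-1/r})\ge\exp\big(-\pi(u\log u)/r\big).
\]
Hence $\pi(u\log u)\ge r\log Z\ge\log2\ge-\log\pi(\BB)$. By Lemma~\ref{lem:PL},
the second term in \eqref{Lambda} is nonnegative too.
\end{proof}

\subsection{Proof of the additive bound}

Write $w=w_{a,b}$. Choose $q\in(1,2]$ with $qb<2$. Since $\psi(w)\le mw+b$, the
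function $\delta=w+1$ satisfies the assumptions of
Proposition~\ref{prop:shift}. Let $\phi,\varphi$ be bounded Lipschitz functions
with $\phi(y)-\varphi(x)\le|x-y|^2$ for all $x,y$. Then
\[
  \phi^{[\delta(t)]}(y)-\varphi(x)\le\big(|x-y|+\delta(t)\big)^2 .
\]
Integrate this against an optimal coupling of $\pi$ and $h\pi$, and take the
supremum over $h\in\cH$. Proposition~\ref{prop:shift} gives
\[
  \nu_t(\phi)-\pi(\varphi)\le\Big(\delta(t)+\sup_{h\in\cH}W_2(h\pi,\pi)\Big)^2 .
\]
By Kantorovich duality and Lemma~\ref{lem:transport},
$W_2(\nu_t,\pi)\le w(t)+1+(C_qZ^q)^{1/2}$. This is \eqref{additive}.

\subsection{Proof of the multiplicative bound}

Assume that $a\le1$ and $a+b<2$. From now on, constants depend only on $a$ and
$b$. Put $\ell=2/b$ and $w_0=\min\{1,R/2\}$, and note that $w_0\ge1/(2C_0)$. If
$w(t)\ge w_0e^{-a\ell}$, then \eqref{main} follows from \eqref{additive}.
Otherwise, let $s$ be the last time before $t$ at which $w(s)=w_0$. On $[s,t]$
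we have $w\le w_0$, hence $\dot w\ge\alpha R/2-aw$. It follows that
\begin{equation}\label{star}
  w(v)\ge e^{-a(v-u)}w(u)+\frac R2\int_u^v\alpha(z)\,e^{-a(v-z)}dz,
  \qquad s\le u\le v\le t .
\end{equation}
In particular, $t-s>\ell$.

We choose $r_0$ with $b<2-2/r_0$, and $\kappa\in(1,2)$, as follows.
\begin{itemize}
\item If $a=1$, take $r_0\in(1,2)$ and $\kappa=2/r_0$. This is possible because
$b<1$.
\item If $a<1$, take $r_0\in(2,2/a)$, which is possible because $b<2-a$. Then
take $\kappa$ so close to $1$ that $\kappa^2r_0<2/a$ and $1/\kappa\ge1-a$.
\end{itemize}
Put $r_j=\kappa^jr_0$ and $q_j=r_j/(r_j-1)$. Note that $q_0b<2$.

For $u\in[s,t]$, let $\eta_u=\nu_uP_\ell$. This is the law at time $u+\ell$ of
\eqref{PLD} with the penalty $\alpha\mathbf 1_{[0,u]}$. Let $\delta$ equal $w+1$
on $[0,u]$ and decrease linearly to $0$ on $[u,u+\ell]$. Its slope on the second
interval is at least $-2/\ell=-b$. Proposition~\ref{prop:shift}, with $q=q_0$,
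shows that $\eta_u(g)\le Z\|g\|_{r_0}$ for bounded Lipschitz $g$. Therefore
\begin{equation}\label{warm}
  \eta_u=h_u\pi\quad\text{with}\quad\|h_u\|_{q_0}\le Z,\qquad u\in[s,t].
\end{equation}

Let $v\in[s,t]$, and let $g\in\cC$ satisfy $\pi(g)=0$. Differentiating
$u\mapsto\nu_u(P_{\ell+v-u}\,g)$ gives Duhamel's formula
\[
  \eta_v(g)=\eta_s(P_{v-s}g)
  -\int_s^v\alpha(u)\,\nu_u\big(x\cdot\nabla P_\ell P_{v-u}g\big)\,du .
\]
We bound the integrand using H\"older's inequality,
Lemma~\ref{lem:semigroup}(ii) and Lemma~\ref{lem:coupling}. This yields
\begin{equation}\label{duhamel}
  |\eta_v(g)|\le Z\|P_{v-s}g\|_{r_0}
  +CR\int_s^v\alpha(u)\,\eta_u\big(|P_{v-u}g|^\kappa\big)^{1/\kappa}du .
\end{equation}
We shall use \eqref{duhamel} twice to prove that
\begin{equation}\label{goal}
  W_2(\eta_v,\pi)\le Cw(v),\qquad v\in[s,t].
\end{equation}

\emph{First use.} By \eqref{warm},
$\eta_u(|G|^\kappa)^{1/\kappa}\le Z\|G\|_{r_1}$ for every $G$. Since $q_1\le2$,
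Lemma~\ref{lem:semigroup}(i) gives $\|P_zg\|_{r_1}\le Ce^{-az}\|g\|_{r_1}$. Hence
\eqref{duhamel} and \eqref{star} imply $|\eta_v(g)|\le Cw(v)\|g\|_{r_1}$. By
duality,
\begin{equation}\label{first}
  \|h_v-1\|_{q_1}\le Cw(v),\qquad v\in[s,t].
\end{equation}
If $a=1$, then $q_1=2$, and \eqref{goal} follows from
Lemma~\ref{lem:transport}.

\emph{Second use.} Suppose that $a<1$. Write $q=q_2$, $r=r_2$ and
$\theta=2/q-1=1-2/r$, so that $0<\theta<1-a\le1/\kappa$. By \eqref{first},
$\eta_u(|G|^\kappa)\le\pi(|G|^\kappa)+Cw(u)\|G\|_r^\kappa$. Since $\kappa<2$ and
$w(u)\le1$, this gives
\[
  \eta_u(|G|^\kappa)^{1/\kappa}\le\|G\|_2+Cw(u)^\theta\|G\|_r .
\]
We apply this to $G=P_{v-u}g$. Lemma~\ref{lem:semigroup}(i) and \eqref{star}
give
\[
  \|G\|_2\le Ce^{-a(v-u)}\|g\|_2,\qquad
  \|G\|_r\le Ce^{-a(1+\theta)(v-u)}\|g\|_r,\qquad
  w(u)^\theta\le e^{a\theta(v-u)}w(v)^\theta .
\]
The first term of \eqref{duhamel} is at most
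$Ce^{-a(1+\theta)(v-s)}\|g\|_r\le Cw(v)^{1+\theta}\|g\|_r$. Using \eqref{star}
once more for the integral, we obtain
\begin{equation}\label{second}
  \big|\pi\big((h_v-1)g\big)\big|\le C\big\{w(v)\|g\|_2+w(v)^{2/q}\|g\|_r\big\}.
\end{equation}
By centering and density, \eqref{second} holds for all $g\in L^r(\pi)$. Choose
\[
  g=\operatorname{sign}(h_v-1)\min\{|h_v-1|,|h_v-1|^{q-1}\},\qquad
  D=\pi\big(\min\{|h_v-1|^2,|h_v-1|^q\}\big)<\infty .
\]
Then $\pi((h_v-1)g)=D$, $\|g\|_2^2\le D$ and $\|g\|_r^r\le D$. So
\eqref{second} gives $D\le C\{w(v)D^{1/2}+w(v)^{2/q}D^{1/r}\}$, and therefore
$D\le Cw(v)^2$. For all $h\ge0$ we have
$h^q-1-q(h-1)\le4\min\{|h-1|^2,|h-1|^q\}$. Hence $\pi(h_v^q)-1\le4D$, and
Lemma~\ref{lem:transport} proves \eqref{goal}.

Finally, we apply \eqref{goal} at $v=t-\ell$, then Lemma~\ref{lem:coupling} and
\eqref{star}:
\[
  W_2(\nu_t,\pi)\le W_2(\nu_t,\eta_{t-\ell})+W_2(\eta_{t-\ell},\pi)
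  \le2R\int_{t-\ell}^t\alpha(u)\,du+Cw(t-\ell)\le Cw(t).
\]
This completes the proof of Theorem~\ref{th:main}.\qed

\appendix

\section{Proofs of the lemmas used in Theorem \ref{th:main}}\label{app:lemmas}

\subsection{Proof of Lemma \ref{lem:reduce}}

Normalize $f$ so that $\pi=e^{-f}$. Let $\eps_n\downarrow0$, and let
$\pi_n=e^{-f_n}$ be the convolution of $\pi$ with $\mathcal N(0,\eps_nI_p)$.
Gaussian convolution adds $\eps_n$ to $1/m$, at most $\eps_n$ to the Poincar\'e
constant, and $p\eps_n$ to the second moment. Thus
\[
  f_n\in\cF\Big(\frac m{1+m\eps_n},\sqrt{\sigma^2+\eps_n},\sqrt{R^2+p\eps_n}\Big).
\]
Up to constant terms and factors, the derivatives of $f_n$ of order $k\ge2$ are
cumulants of the measures proportional to $e^{-|x-y|^2/(2\eps_n)}\pi(dy)$. These
measures are $\eps_n^{-1}$-strongly log-concave, so the derivatives are bounded
uniformly in $x$. The convex functions $f_n$ converge to $f$ pointwise, hence
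locally uniformly.

Choose step functions $\alpha_n\ge0$ converging to $\alpha$ in $L^1[0,t]$. Let
$L^n$ solve \eqref{PLD} for $(f_n,\alpha_n)$ with the same Brownian motion as
$L$. Fix a path, and let $K$ be the closed unit neighbourhood of
$\{L_s:s\le t\}$. For $\xi\in\partial f(y)$, convexity gives
\[
  (\nabla f_n(x)-\xi)\cdot(x-y)\ge(f_n-f)(x)-(f_n-f)(y).
\]
Hence, as long as $|L^n_s-L_s|\le1$,
\[
  \frac12\frac d{ds}|L^n_s-L_s|^2\le2\sup_K|f_n-f|+|\alpha_n(s)-\alpha(s)|\,|L_s| .
\]
It follows that $L^n_t\to L_t$ almost surely. The distance $W_2$ is lower
semicontinuous under weak convergence, and $w(t)$ is continuous in
$(m,\sigma,R)$ and in $\alpha\in L^1[0,t]$. Both bounds of the theorem therefore
pass to the limit.

Next, by \eqref{KLSweak} we may replace $\sigma$ by $\min\{\sigma,C_0R\}$, which
can only decrease the bounds. Finally, the process
$\sigma^{-1}L_{\sigma^2t}$ solves \eqref{PLD} for the potential
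$f(\sigma\,\cdot)\in\cF(m\sigma^2,1,R/\sigma)$ and the penalty
$\sigma^2\alpha(\sigma^2t)$. The corresponding solution of \eqref{ODE} is
$\sigma^{-1}w(\sigma^2t)$. This reduces the problem to $\sigma=1$.\qed

\subsection{Proof of Lemma \ref{lem:PL}}

For $0<\eps<1/2$, put
$u_\eps(z)=\max_{y\in\BB}u\big(z+\frac\eps{1-\eps}(z-y)\big)$. Then
$u_\eps((1-\eps)x+\eps y)\ge u(x)\mathbf 1_\BB(y)$ for all $x,y$. Since $\pi$ is
log-concave, the Pr\'ekopa--Leindler inequality gives
\[
  \pi(u_\eps)\ge\pi\big(u^{1/(1-\eps)}\big)^{1-\eps}\,\pi(\BB)^\eps .
\]
Both sides equal $1$ at $\eps=0$. The derivative of the right-hand side at
$\eps=0$ is $\pi(u\log u)+\log\pi(\BB)$. At every point $z$ where $u$ is
differentiable, $(u_\eps-u)/\eps$ tends to $z\cdot\nabla u+\rho|\nabla u|$. This
ratio is bounded in absolute value by $2\operatorname{Lip}(u)(|z|+\rho)$, so
dominated convergence concludes the proof.\qed

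\subsection{Proof of Lemma \ref{lem:transport}}

By density and lower semicontinuity, we may assume that $h\in\cC$ and
$\inf h>0$. Put $h_s=P_sh$ and $E(s)=\pi(h_s^q)-1$. Since $q\le2$, we have
$\pi(h_s^{q/2})\le1$. The Poincar\'e inequality therefore gives
\[
  E'(s)=-\frac{4(q-1)}q\,\pi\big(|\nabla h_s^{q/2}|^2\big)\le-\frac{4(q-1)}q\,E(s).
\]
The entropy $H(s)=\pi(h_s\log h_s)$ satisfies $0\le H(s)\le E(s)/(q-1)$. The
curve $s\mapsto h_s\pi$ is transported by the velocity field $-\nabla\log h_s$,
whose squared norm in $L^2(h_s\pi)$ equals $-H'(s)$. Hence
\[
  W_2(h_k\pi,h_{k+1}\pi)\le\int_k^{k+1}\sqrt{-H'(s)}\,ds\le\sqrt{H(k)}
  \le\sqrt{\frac{E(0)}{q-1}}\;e^{-2k(q-1)/q}.
\]
We sum over the integers $k\ge0$. Since $h_k\pi\to\pi$ in total variation, the
claim follows by lower semicontinuity.\qed

\subsection{Proof of Lemma \ref{lem:semigroup}}

(i) The spectral gap gives $\|P_sg\|_2\le e^{-s}\|g\|_2$, which settles the case
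$r=2$. For $r>2$, put $G=P_sg$ and $y(s)=\pi(|G|^r)$. By the Poincar\'e
inequality,
\[
  y'=-\frac4q\,\pi\big(\big|\nabla|G|^{r/2}\big|^2\big)
  \le-\frac4q\big(y-\|G\|_{r/2}^r\big).
\]
Let $\eps=1-ar/2\in(0,1)$. Since $1<r/2<r$, the inequalities of H\"older and
Young give
\[
  \|G\|_{r/2}^r\le\eps y+C\|G\|_1^r\le\eps y+Ce^{-rs}\|g\|_r^r .
\]
Thus $y'\le-(2ar/q)\,y+Ce^{-rs}\|g\|_r^r$. Since $2a/q<4/(rq)<1$, integration
yields $y(s)\le Ce^{-2ars/q}\|g\|_r^r$.

(ii) Let $Y$ be the unpenalized diffusion started at $x$, and let $\partial_eY$
be its derivative with respect to $x$ in a unit direction $e$. Convexity of $f$
gives $|\partial_eY_z|\le1$. The Bismut--Elworthy--Li formula \citep{EL} reads
\[
  \partial_eP_sg(x)=\frac1{\sqrt2\,s}\,
  \EE\Big[g(Y_s)\int_0^s\partial_eY_z\cdot dB_z\Big].
\]
The claim follows from the H\"older and Burkholder--Davis--Gundy
inequalities.\qed

\subsection{Proof of Lemma \ref{lem:coupling}}

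Let $Y$ be the unpenalized diffusion driven by $B$, with $Y_0\sim\pi$.
Monotonicity of $\nabla f$ gives
$\frac d{dt}|L_t-Y_t|\le\alpha(t)\big(|Y_t|-|L_t-Y_t|\big)$. Therefore
\[
  |L_t-Y_t|\le e^{-\int_0^t\alpha}|Y_0|+\int_0^t\alpha(s)\,e^{-\int_s^t\alpha}|Y_s|\,ds .
\]
The weights on the right sum to one, and $Y_s\sim\pi$ for every $s$. By
Minkowski's inequality, $\EE[|L_t|^k]^{1/k}\le2\pi(|x|^k)^{1/k}$. This is at
most $2R$ for $k=2$. For general $k$ it is at most $C_kR$, by Borell's
comparison of moments for log-concave measures.

Now start $Y$ from $L_{t-\ell}$ at time $t-\ell$. Then
$\frac d{du}|L_u-Y_u|\le\alpha(u)|L_u|$. Integrating and taking $L^2$ norms
gives the second claim.\qed

\section{Proof of Proposition \ref{prop:explicit} and comparison with
\eqref{old}}\label{app:prop}

By scaling, let $\sigma=1$. Since $\alpha$ is non-increasing,
$\alpha(t)\tau(t)\le\int_0^t\alpha(s)e^{-\int_s^t\alpha}ds\le1$. Hence
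$\dot\tau=1-\alpha\tau\ge0$. Put $y=(R-b\tau)_++b$. For $a=1$ and $m=0$ we have
$\psi(y)=b$. When $b\tau<R$, we have $\dot y=\alpha b\tau-b\ge\alpha(R-y)-b$.
When $b\tau\ge R$, we have $\alpha R\le b$, and so $\dot y=0\ge\alpha(R-y)-b$.
Thus $y$ is a supersolution of \eqref{ODE} and $w_{1,b}\le y$. Claim (i) follows
from \eqref{additive}.

For (ii), take $b=1/2$ and $w=w_{1,1/2}$. On $[T,\infty)$ we have $w\le1/2$,
hence $\dot w\le\alpha R-w$. Integrate this inequality and apply \eqref{main}.

For (iii), note that $\tau(t)=\int_0^t\sqrt{(A+2s)/(A+2t)}\,ds\ge2t/3$, so (ii)
applies with $T=3R$. For $t\ge6R$ we have $t-T\ge t/2$. Splitting the integral
at $t/2$ gives
\[
  R\int_T^t\alpha(s)e^{-(t-s)}ds\le R\alpha(T)e^{-t/2}+R\alpha(t/2)
  \le\frac{e^{-t/2}}6+\frac R{A+t}.
\]
This completes the proof of the proposition.\qed

\medskip
To compare Theorem~\ref{th:main} with \eqref{old}, let $\sigma^2=\CP(\pi)$,
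$R^2=\mu_2(\pi)$ and $w=w_{1,1/2}$, and let $\alpha$ be as in \eqref{old}. Put
$\lambda=\psi(R)/R$. From $m\sigma^2\le1$ and \eqref{KLSweak}, we get
$\lambda\ge m$ and $\lambda\ge c/R^2$ for a universal $c>0$. By concavity,
$\psi(w)\ge\lambda w$ on $[0,R]$. Hence $z=w-R\alpha/(\alpha+\lambda)$ satisfies
$\dot z\le-(\alpha+\lambda)z+R|\alpha'|/(\alpha+\lambda)$, and so
\[
  w(t)\le Re^{-\beta(t)}
  +R\int_0^t\frac{|\alpha'(s)|\,e^{\beta(s)-\beta(t)}}{\alpha(s)+\lambda}\,ds
  +\frac{R\alpha(t)}{\alpha(t)+\lambda}.
\]
Since $\alpha+\lambda\ge\sqrt{\lambda(m+\alpha)}\ge\sqrt{c(m+\alpha)}/R$, this
is at most a universal multiple of the right-hand side of \eqref{old}.

\section{Proof of Theorem \ref{th:lower}}\label{app:lower}

\subsection{A target that is hard for every penalty}

By scaling, let $\sigma=1$, so that $0\le m\le1$ and $R\ge2$. Put
\[
  V(y)=\frac m2\,y^2+(2-m)\log\cosh y .
\]
Then $m\le V''\le2$ and $V'(y)\le my+2$.

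We first check that the probability measure proportional to $e^{-V}$ has
Poincar\'e constant at most $1$. For $\varphi=\sinh$ and $y>0$,
\[
  V'\varphi'-\varphi''=my\cosh y+(1-m)\sinh y\ge\varphi .
\]
Let $g$ be Lipschitz with $g(0)=0$. We have $(g')^2\ge(g^2/\varphi)'\varphi'$ on
$(0,\infty)$, so an integration by parts gives
\[
  \int_0^\infty(g')^2e^{-V}dy
  \ge\int_0^\infty\frac{g^2}\varphi\,(V'\varphi'-\varphi'')\,e^{-V}dy
  \ge\int_0^\infty g^2e^{-V}dy .
\]
By symmetry, the same holds on $(-\infty,0)$. The Poincar\'e inequality follows
because the variance of $g$ is at most the mean of $(g-g(0))^2$. In particular,
the measure has variance at most $1$.

Let $x_*=\sqrt{R^2-1}$ and $f(x)=V(x_*-x)$, so that $f\in\cF(m,1,R)$. The
process $Y_t=x_*-L_t$ solves
\begin{equation}\label{Y}
  dY_t=\big(\alpha(t)(x_*-Y_t)-V'(Y_t)\big)\,dt-\sqrt2\,dB_t,\qquad Y_0=x_* .
\end{equation}
Put $z(t)=\EE Y_t$. Since $\pi$ has mean $x_*$, we have
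$W_2(\nu_t,\pi)\ge z(t)$. Let $Y^0$ solve \eqref{Y} with $x_*$ replaced by $0$.
Pathwise comparison gives $Y_t\ge Y^0_t$, and the law of $Y^0_t$ is symmetric.
Since $V'$ is odd and $2$-Lipschitz,
\[
  \EE V'(Y_t)=\EE\big[V'(Y_t)-V'(Y^0_t)\big]\le2\,\EE[Y_t-Y^0_t]=2z(t).
\]
We also have $\EE V'(Y_t)\le mz(t)+2$. Consequently
\[
  \dot z\ge\alpha(x_*-z)-\min\{2z,\,mz+2\},\qquad z(0)=x_* .
\]
The functions $w_{2,2}-(R-x_*)$ and $w_{2,4}/2$ both satisfy the reverse
differential inequality and start at or below $x_*$. For the second one we use
$R/2\le x_*$. Since $R-x_*\le1/R$, claim (i) follows by comparison.\qed

\subsection{Failure of the bound when $a>1$ or $a+b>2$}

Take $m=0$, $\sigma=1$ and $\alpha\equiv0$. Then $\dot w=-\min\{aw,b\}$, and so
\begin{equation}\label{wexp}
  w(t)\le\frac ba\,e^{-a(t-R/b)}\qquad\text{for }t\ge R/b .
\end{equation}
If $a>1$, take $\pi=\mathcal N(1,1)$ and $R=\sqrt2$. Comparing means gives
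$W_2(\nu_t,\pi)\ge e^{-t}$, so $W_2(\nu_t,\pi)/w(t)\to\infty$ as $t\to\infty$.

Now let $a\le1$ and $a+b>2$. Decreasing $b$ increases $w$, so we may assume that
$2-a<b<2$. Put $k=2/b>1$. Then $a>2(k-1)/k$, and we can choose $\gamma$ with
\[
  (k-1)^2<\gamma<\tfrac12\,ak(k-1)<(k+1)^2 .
\]
Take the potential of the previous subsection with $m=0$ and $x_*=n$, so that
$R=\sqrt{n^2+1}$. Let $t_n=nk^2/2$. By \eqref{wexp},
$w(t_n)=o(e^{-\gamma n})$ as $n\to\infty$.

Since $V'\le2$, equation \eqref{Y} gives $Y_t\ge n-2t-\sqrt2B_t$. The Gaussian
tail estimate yields
\[
  \PP(Y_{t_n}\ge\gamma n)\ge
  \exp\Big(-\frac{(\gamma+k^2-1)^2}{2k^2}\,n-o(n)\Big).
\]
The inequality $(\sqrt\gamma-k)^2<1$ means that $\gamma+k^2-1<2k\sqrt\gamma$.
Hence $e^{2\gamma n}\,\PP(Y_{t_n}\ge\gamma n)\to\infty$. On the other hand, if
$X\sim\pi$, then $n-X$ has density $\frac12\cosh^{-2}y$, so
$\PP(n-X\ge\gamma n-1)\le e^{2-2\gamma n}$. For large $n$, every coupling of
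$L_{t_n}$ and $X$ therefore satisfies $\PP(|L_{t_n}-X|\ge1)\ge e^{-2\gamma n}$.
It follows that $W_2(\nu_{t_n},\pi)\ge e^{-\gamma n}$, and thus
$W_2(\nu_{t_n},\pi)/w(t_n)\to\infty$. This proves (ii).\qed

\end{document}
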